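\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}

\title{Steinberg weights and Schur positivity of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be a symmetrizable Kac--Moody algebra with Weyl vector $\rho$, and let $\ell$ be a positive integer prime to the symmetrizing integers of $\lie g$. We prove that $V(\lambda)\otimes V(\mu+\eta)$ embeds in $V(\lambda+\eta)\otimes V(\mu)$ for every dominant weight $\eta$, provided that $\lambda\le(\ell-1)\rho$ and $\mu\ge2(\ell-1)\rho$ coordinatewise. If $\ell$ divides $\eta$, then $\mu\ge(\ell-1)\rho$ is enough. The proof factorizes a Weyl module at a root of unity and is the same in all types. As a first application we prove the Schur positivity conjecture of Chari, Fourier and Sagaki for every pair of weights lying above $((\ell-1)\rho,(\ell-1)\rho+\ell\gamma)$, with $\gamma$ dominant. This includes the exceptional and the indefinite types. As a second application we obtain the embeddings between the modules $V(n\rho)\otimes V(m\rho)$ asked for by Biswal and Jeralds, when $m\ge 2n+1$ and the Cartan matrix is symmetric. The conjecture in its full generality is not proved here.
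\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie g$ be a symmetrizable Kac--Moody algebra, $P^+$ its set of dominant integral weights, and $V(\lambda)$ the irreducible module of highest weight $\lambda\in P^+$. A tensor product $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\nu)$. One expects all the multiplicities to grow when $\lambda$ and $\mu$ move towards each other with their sum fixed. For $\lie{sl}_2$ this is visible in the Clebsch--Gordan formula. For $\lie{sl}_n$ it is a statement of Schur positivity, which was studied in \cite{Ok}, \cite{LPP} and \cite{DP}. The following conjecture was made by Chari, Fourier and Sagaki \cite{CFS} for simple Lie algebras. We give it in the Kac--Moody form of \cite[Conjecture 1.1]{GJ}.

\begin{conj}
Let $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy
\begin{enumerate}
\item[(i)] $\lambda+\mu=\lambda'+\mu'$,
\item[(ii)] $\min\{\lambda(h_\alpha),\mu(h_\alpha)\}\le\min\{\lambda'(h_\alpha),\mu'(h_\alpha)\}$ for every positive real coroot $h_\alpha$.
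\end{enumerate}
Then $V(\lambda)\otimes V(\mu)$ is isomorphic to a submodule of $V(\lambda')\otimes V(\mu')$.
\end{conj}

When (i) and (ii) hold we write $(\lambda,\mu)\preceq(\lambda',\mu')$ and say that the second pair lies above the first. Speyer \cite{Sp} proved the conjecture in type $A$. Results in rank two \cite{BK} and in types $A$ and $C$ \cite{DFA} have been obtained through fusion products. For a general simple Lie algebra the known cases involve special weights, for instance $\lambda+\mu$ a multiple of a minuscule weight \cite{CFS}. In infinite type, Goertzen and Jeralds \cite{GJ} compare the sets of irreducible constituents for $\widehat{\lie{sl}}_2$, and obtain a saturated form of this comparison in general when $\lambda'=\mu'$. Their results do not compare multiplicities.

In this paper we compare multiplicities in all types at once. Let $h_i$, $i\in I$, be the simple coroots. In this introduction we take the Cartan matrix to be symmetric; Theorem \ref{main} covers the symmetrizable case and has a weaker hypothesis.

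\begin{thm*}
Let $\lambda,\mu,\eta\in P^+$ and suppose that
$$\min_{i\in I}\mu(h_i)\ \ge\ 2\max_{i\in I}\lambda(h_i).$$
Then there is an embedding of $\lie g$--modules
$$V(\lambda)\otimes V(\mu+\eta)\hookrightarrow V(\lambda+\eta)\otimes V(\mu).$$
\end{thm*}

The conjecture predicts this embedding whenever $\mu-\lambda$ is dominant. So for $\lambda=n\rho$ we reach the conjectured bound on $\mu$ up to a factor of $2$, whatever the rank and type of $\lie g$. In finite type there is an elementary range, $\mu(h_i)\ge\lambda(h_\alpha)$ for all $i$ and $\alpha$, in which the multiplicities on the left are weight multiplicities of $V(\lambda)$. For $\lambda=n\rho$ in type $E_8$ that range requires $\mu(h_i)\ge29n$, while the theorem requires $\mu(h_i)\ge2n$. In indefinite type there is no such range, and we know of no earlier embedding theorem of this kind.

We give two applications. In the first, the factor of $2$ disappears and we obtain the conjecture for all pairs above a given one.

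\begin{thm*}
Let $\ell\ge1$ and $\gamma\in P^+$. If $\big((\ell-1)\rho,\,(\ell-1)\rho+\ell\gamma\big)\preceq(\lambda',\mu')$, then
$$V((\ell-1)\rho)\otimes V((\ell-1)\rho+\ell\gamma)\hookrightarrow V(\lambda')\otimes V(\mu').$$
\end{thm*}

The second concerns multiples of $\rho$. Biswal and Jeralds \cite[Section 1.3]{BJ} ask for embeddings between the modules $V(n\rho)\otimes V(m\rho)$ with $m+n$ fixed. We show that
$$V(n\rho)\otimes V(m\rho)\hookrightarrow V((n+k)\rho)\otimes V((m-k)\rho),\qquad 0\le k\le m-n,$$
as soon as $m\ge2n+1$. Our results fall short of the full conjecture. They say nothing about pairs whose difference is neither dominant nor antidominant, and they leave open the range $n+2\le m\le 2n$ of the last problem.

The embeddings are first constructed for the quantum group, where there is a natural map that moves $\eta$ from the second tensor factor to the first. These maps compose well, so that the injectivity of one of them implies the injectivity of many others. To find an injective one we specialize the quantum parameter to a root of unity. There the Weyl module of highest weight $(\ell-1)\rho+\ell\gamma$ is a tensor product, and the map becomes a rebracketing of three tensor factors. In finite type this factorization is the quantum form of an isomorphism of Andersen and Haboush (see \cite[II.3.19]{J} and \cite[Chapter 35]{L}). We prove it for every symmetrizable $\lie g$ by producing a surjection and then comparing characters, as is done for Demazure modules in \cite{FoL} and \cite{V}. Frobenius morphisms were used to prove other inequalities between tensor product multiplicities by Kumar and Stembridge \cite{KS}.

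Section \ref{prelim} fixes notation and lists the facts about quantum groups that we use. Section \ref{weyl} introduces Weyl modules at a root of unity and the maps between them. In Section \ref{transfer} we prove the main theorem, assuming the factorization, which is established in Section \ref{factor}. The applications are in Section \ref{schur}.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Fix positive integers $d_i$, with greatest common divisor $1$, such that $d_ia_{ij}=d_ja_{ji}$. If the matrix is symmetric we take $d_i=1$ for all $i$. Let $\lie g$ be the associated complex Kac--Moody algebra, with Cartan subalgebra $\lie h$ and Weyl group $W$. The simple roots $\alpha_i$ are linearly independent, as are the simple coroots $h_i$, and $\alpha_j(h_i)=a_{ij}$.

Fix dual lattices $P^\vee\subset\lie h$ and $P\subset\lie h^*$ such that $P^\vee$ contains the $h_i$, and $P$ contains the $\alpha_i$ and weights $\omega_i$ with $\omega_i(h_j)=\delta_{ij}$. Put
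$$Q=\sum_i\mathbb Z\alpha_i,\qquad Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i,\qquad \rho=\sum_i\omega_i,$$
and $P^+=\{\lambda\in P:\lambda(h_i)\ge0\text{ for all }i\}$. Throughout the paper $\lambda\le\mu$ means that $\mu-\lambda\in P^+$; it does not denote the dominance order.

We call a positive integer $\ell$ \emph{admissible} if it is prime to every $d_i$. We fix such an $\ell$ and write
$$\sigma=(\ell-1)\rho$$
for the corresponding Steinberg weight.

\subsection{}\label{char}
Characters are taken in the ring of formal sums $\sum c_\xi e^\xi$ supported on finite unions of sets $\lambda-Q^+$. A tensor product $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\nu)$, $\nu\in P^+$, and the multiplicities are finite and determined by the character \cite[Chapter 10]{Kac}. Let $\psi$ be the ring endomorphism given by $e^\xi\mapsto e^{\ell\xi}$.

\begin{lem}
For $\gamma\in P^+$ we have $\ch V(\sigma+\ell\gamma)=\ch V(\sigma)\cdot\psi(\ch V(\gamma))$.
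\end{lem}

\begin{proof}
Put $A(\xi)=\sum_{w\in W}\det(w)e^{w\xi}$. The Weyl--Kac formula says that $\ch V(\lambda)=A(\lambda+\rho)/A(\rho)$. Since $\sigma+\rho=\ell\rho$,
$$\ch V(\sigma+\ell\gamma)=\frac{A(\ell\rho)}{A(\rho)}\cdot\frac{A(\ell(\gamma+\rho))}{A(\ell\rho)}=\ch V(\sigma)\cdot\psi(\ch V(\gamma)).\qedhere$$
\end{proof}

\subsection{}
Our reference for quantum groups is \cite{L}. Let $v$ be an indeterminate and $v_i=v^{d_i}$. Let $\bU$ be the quantized enveloping algebra of $\lie g$ over $\mathbb C(v)$, with generators $E_i$, $F_i$ and $K_h$, $h\in P^\vee$, and put $K_i=K_{d_ih_i}$. All modules are graded by $P$, and $K_h$ acts on the weight space of weight $\xi$ by $v^{\xi(h)}$. On a tensor product, $E_i$, $F_i$ and $K_h$ act by
$$E_i\otimes1+K_i\otimes E_i,\qquad F_i\otimes K_i^{-1}+1\otimes F_i,\qquad K_h\otimes K_h.$$

Let $E_i^{(k)}$, $F_i^{(k)}$ be the divided powers. For $a\in\mathbb Z$ and $t\ge0$, let $\qbinom at_v\in\mathbb Z[v,v^{-1}]$ be the symmetric Gaussian binomial coefficient. If $i\ne j$, then $E_i^{(a)}$ commutes with $F_j^{(b)}$. If $x$ has weight $\xi$, then \cite[3.4.2]{L}
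\begin{equation}\label{comm}
E_i^{(a)}F_i^{(b)}x=\sum_{t=0}^{\min(a,b)}\qbinom{a-b+\xi(h_i)}{t}_{v_i}F_i^{(b-t)}E_i^{(a-t)}x.
\end{equation}
For weight vectors $x$ and $y$ we have \cite[3.1.5]{L}
\begin{equation}\label{coprod}
F_i^{(k)}(x\otimes y)=\sum_{a+b=k}v^{n_{ab}}\,F_i^{(a)}x\otimes F_i^{(b)}y,
\end{equation}
where the integers $n_{ab}$ depend only on $i,a,b$ and the weights. A formula of the same shape holds for $E_i^{(k)}$.

\subsection{}\label{qtoc}
For $\lambda\in P^+$ let $\bV(\lambda)$ be the irreducible $\bU$--module generated by a highest weight vector $x_\lambda$ of weight $\lambda$. It is integrable, and $F_i^{(k)}x_\lambda=0$ for $k>\lambda(h_i)$. We use two theorems of Lusztig. First, the character of $\bV(\lambda)$ equals that of $V(\lambda)$ \cite[33.1.3]{L}. Second, a tensor product of such modules is a direct sum of modules $\bV(\nu)$, $\nu\in P^+$ \cite[6.2]{L}.

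It follows that $\bV(\lambda)\otimes\bV(\mu)$ and $V(\lambda)\otimes V(\mu)$ decompose with the same multiplicities. Consequently, if there is an injective $\bU$--linear map $\bV(\lambda)\otimes\bV(\mu)\to\bV(\lambda')\otimes\bV(\mu')$, then there is an embedding of $\lie g$--modules $V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda')\otimes V(\mu')$.

\subsection{}\label{gauss}
Put $\zeta=-e^{\pi\sqrt{-1}/\ell}$ and $\zeta_i=\zeta^{d_i}$. Since $\ell$ is admissible, $\zeta_i^2$ is a primitive $\ell$--th root of unity and $\zeta_i^\ell=(-1)^{\ell+1}$ for every $i$. The following lemma is a special case of \cite[34.1.2]{L}.

\begin{lem}
Let $m\in\mathbb Z$ and $t\ge0$. Then $\qbinom{\ell m}{t}_{\zeta_i}=0$ if $\ell\nmid t$, and $\qbinom{\ell m}{\ell}_{\zeta_i}=m$.
\end{lem}

\begin{proof}
Consider the power series $G_a(u)=\sum_{t\ge0}v^{t(a-1)}\qbinom at_vu^t$. We have $G_0=1$, and the Pascal identity gives $G_{a+1}=(1+v^{2a}u)G_a$ for all $a\in\mathbb Z$. At $v=\zeta_i$ it follows that $G_{\ell m}(u)=(1-(-u)^\ell)^m$. This proves the first claim. The coefficient of $u^\ell$ is $(-1)^{\ell+1}m$, and $\zeta_i^{\ell(\ell m-1)}=(-1)^{\ell+1}$. This proves the second.
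\end{proof}

\section{Weyl modules and Cartan maps}\label{weyl}

\subsection{Contravariant forms}
Let $\tau$ be the involutive anti-automorphism of $\bU$ given by
$$\tau(E_i)=v_iK_iF_i,\qquad\tau(F_i)=v_iK_i^{-1}E_i,\qquad\tau(K_h)=K_h.$$
Each $\bV(\lambda)$ has a unique symmetric bilinear form with $\langle x_\lambda,x_\lambda\rangle=1$ and $\langle ux,y\rangle=\langle x,\tau(u)y\rangle$ for $u\in\bU$ \cite[19.1]{L}. The form is non-degenerate, and distinct weight spaces are orthogonal. We have
\begin{equation}\label{tau}
\tau(E_i^{(k)})=v_i^{k^2}K_i^{k}F_i^{(k)},\qquad\tau(F_i^{(k)})=v_i^{k^2}K_i^{-k}E_i^{(k)}.
\end{equation}
One checks on the generators that $\tau$ commutes with the comultiplication. Hence the product form on a tensor product also satisfies $\langle ux,y\rangle=\langle x,\tau(u)y\rangle$.

\subsection{Cartan maps}\label{cartan}
For $\lambda,\mu\in P^+$ let
$$\iota_{\lambda,\mu}:\bV(\lambda+\mu)\to\bV(\lambda)\otimes\bV(\mu)$$
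be the injective $\bU$--linear map sending $x_{\lambda+\mu}$ to $x_\lambda\otimes x_\mu$. Let
$$p_{\lambda,\mu}:\bV(\lambda)\otimes\bV(\mu)\to\bV(\lambda+\mu)$$
be its adjoint. This map is $\bU$--linear and sends $x_\lambda\otimes x_\mu$ to $x_{\lambda+\mu}$, so $p_{\lambda,\mu}\iota_{\lambda,\mu}=1$. We have
\begin{equation}\label{assoc}
\begin{aligned}
(\iota_{\lambda,\eta}\otimes1)\,\iota_{\lambda+\eta,\mu}&=(1\otimes\iota_{\eta,\mu})\,\iota_{\lambda,\eta+\mu},\\
p_{\lambda+\eta,\mu}\,(p_{\lambda,\eta}\otimes1)&=p_{\lambda,\eta+\mu}\,(1\otimes p_{\eta,\mu}).
\end{aligned}
\end{equation}
The first identity holds because both sides agree on $x_{\lambda+\eta+\mu}$, and the second is its adjoint.

\begin{lem}
The linear map $\bV(\mu)\to\bV(\lambda+\mu)$, $y\mapsto p_{\lambda,\mu}(x_\lambda\otimes y)$, is injective.
\end{lem}

\begin{proof}
The kernel is graded by weights. It is stable under every $E_i$, since $E_i(x_\lambda\otimes y)=v_i^{\lambda(h_i)}x_\lambda\otimes E_iy$. If it were non-zero, it would contain a non-zero weight vector killed by all the $E_i$, and hence it would contain $x_\mu$. But $x_\mu$ is sent to $x_{\lambda+\mu}$.
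\end{proof}

\subsection{Weyl modules}\label{lattice}
Let $\cO\subset\mathbb C(v)$ be the ring of rational functions regular at $v=\zeta$. It is a discrete valuation ring with residue field $\mathbb C$. By \emph{reduction} we mean reduction modulo $v-\zeta$.

Let $\Delta_\cO(\lambda)\subset\bV(\lambda)$ be the $\cO$--span of the vectors $F_{i_1}^{(k_1)}\cdots F_{i_s}^{(k_s)}x_\lambda$. Each of its weight spaces is finitely generated, hence free, and spans the corresponding weight space of $\bV(\lambda)$. By \eqref{comm}, $\Delta_\cO(\lambda)$ is stable under all divided powers. Its reduction is the \emph{Weyl module} $\Delta(\lambda)$. This is a $P$--graded complex vector space with
$$\ch\Delta(\lambda)=\ch V(\lambda).$$
The divided powers act on it, and on tensor products of such spaces, and \eqref{comm} and \eqref{coprod} hold with $v=\zeta$.

By \eqref{tau} the form takes values in $\cO$ on $\Delta_\cO(\lambda)$, so it induces a form on $\Delta(\lambda)$. The radical is graded and stable under all divided powers. Let $L(\lambda)$ be the quotient by the radical and $\pi:\Delta(\lambda)\to L(\lambda)$ the projection. We keep the notation $x_\lambda$ for the images of $x_\lambda$. The form on $L(\lambda)$ is non-degenerate.

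\begin{lem}
Let $x\in L(\lambda)$ have weight different from $\lambda$. If $E_i^{(k)}x=0$ for all $i\in I$ and $k\ge1$, then $x=0$.
\end{lem}

\begin{proof}
By \eqref{tau}, $x$ is orthogonal to all vectors $F_i^{(k)}y$ with $k\ge1$. These vectors span every weight space other than that of weight $\lambda$.
\end{proof}

\subsection{}\label{dual}
All duals and transposes below are taken weight space by weight space. Let
$$\nabla_\cO(\lambda)=\{x\in\bV(\lambda):\langle x,\Delta_\cO(\lambda)\rangle\subset\cO\}.$$
Its reduction $\nabla(\lambda)$ is the dual of $\Delta(\lambda)$. We have $\Delta_\cO(\lambda)\subset\nabla_\cO(\lambda)$, and the reduction of this inclusion is $x\mapsto\langle x,\cdot\,\rangle$. If we identify $L(\lambda)$ with its dual by means of the form, this reduction is the composite
\begin{equation}\label{throughL}
\Delta(\lambda)\xrightarrow{\ \pi\ }L(\lambda)\xrightarrow{\ \pi^*\ }\nabla(\lambda).
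\end{equation}

By \eqref{coprod}, $\iota_{\lambda,\mu}$ maps $\Delta_\cO(\lambda+\mu)$ into $\Delta_\cO(\lambda)\otimes\Delta_\cO(\mu)$. Hence its adjoint $p_{\lambda,\mu}$ maps $\nabla_\cO(\lambda)\otimes\nabla_\cO(\mu)$ into $\nabla_\cO(\lambda+\mu)$. The reductions
$$\bar\iota_{\lambda,\mu}:\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu),\qquad\bar p_{\lambda,\mu}:\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$$
are transposes of each other.

\section{Injectivity of the transfer map}\label{transfer}

This section contains the main result, Theorem \ref{main}. We first define the map in question and record how its injectivity depends on the weights.

\subsection{}\label{mono}
For $\lambda,\eta,\mu\in P^+$, the \emph{transfer map} is the $\bU$--linear map
$$r_{\lambda,\eta,\mu}=(p_{\lambda,\eta}\otimes1)(1\otimes\iota_{\eta,\mu}):\ \bV(\lambda)\otimes\bV(\eta+\mu)\longrightarrow\bV(\lambda+\eta)\otimes\bV(\mu).$$

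\begin{lem}
Let $\lambda,\eta,\mu,\xi\in P^+$.
\begin{enumerate}
\item[(i)] If $r_{\lambda,\eta,\mu}$ is injective, then so is $r_{\lambda,\eta,\mu+\xi}$.
\item[(ii)] If $r_{\lambda,\eta+\xi,\mu}$ is injective, then so is $r_{\lambda,\eta,\xi+\mu}$.
\item[(iii)] If $r_{\xi+\lambda,\eta,\mu}$ is injective, then so is $r_{\lambda,\eta,\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first identity in \eqref{assoc} gives
$$(1\otimes\iota_{\mu,\xi})\,r_{\lambda,\eta,\mu+\xi}=(r_{\lambda,\eta,\mu}\otimes1)(1\otimes\iota_{\eta+\mu,\xi}).$$
The right hand side is injective, and the claim follows.

(ii) It is enough to prove that
\begin{equation}\label{compose}
r_{\lambda+\eta,\xi,\mu}\;r_{\lambda,\eta,\xi+\mu}=r_{\lambda,\eta+\xi,\mu}.
\end{equation}
The maps $p_{\lambda,\eta}$ and $\iota_{\xi,\mu}$ act on different tensor factors. So the left hand side first sends $\bV(\eta+\xi+\mu)$ into $\bV(\eta)\otimes\bV(\xi)\otimes\bV(\mu)$, and then projects $\bV(\lambda)\otimes\bV(\eta)\otimes\bV(\xi)$ onto $\bV(\lambda+\eta+\xi)$. By \eqref{assoc} it equals
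$$(p_{\lambda,\eta+\xi}\otimes1)(1\otimes p_{\eta,\xi}\iota_{\eta,\xi}\otimes1)(1\otimes\iota_{\eta+\xi,\mu}).$$
Since $p_{\eta,\xi}\iota_{\eta,\xi}=1$, this is $r_{\lambda,\eta+\xi,\mu}$.

(iii) The second identity in \eqref{assoc} gives
$$(p_{\xi,\lambda+\eta}\otimes1)(1\otimes r_{\lambda,\eta,\mu})=r_{\xi+\lambda,\eta,\mu}\,(p_{\xi,\lambda}\otimes1)$$
on $\bV(\xi)\otimes\bV(\lambda)\otimes\bV(\eta+\mu)$. Let $z\in\ker r_{\lambda,\eta,\mu}$ and apply both sides to $x_\xi\otimes z$. As $r_{\xi+\lambda,\eta,\mu}$ is injective, we get $(p_{\xi,\lambda}\otimes1)(x_\xi\otimes z)=0$. Lemma \ref{cartan} now gives $z=0$.
\end{proof}

\subsection{}\label{mainsub}
We can now state the main theorem.

\begin{thm}\label{main}
Let $\lie g$ be a symmetrizable Kac--Moody algebra and let $\ell$ be admissible. Let $\lambda,\eta,\mu\in P^+$ satisfy
\begin{equation}\label{hyp}
\lambda(h_i)\le\ell-1,\qquad\mu(h_i)+\eta(h_i)\ \ge\ \ell-1+\ell\left\lceil\frac{\eta(h_i)}{\ell}\right\rceil,\qquad i\in I.
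\end{equation}
Then $r_{\lambda,\eta,\mu}$ is injective. In particular, there is an embedding of $\lie g$--modules
$$V(\lambda)\otimes V(\mu+\eta)\hookrightarrow V(\lambda+\eta)\otimes V(\mu).$$
\end{thm}

The difference $\ell\lceil\eta(h_i)/\ell\rceil-\eta(h_i)$ is at most $\ell-1$, and it is zero when $\ell$ divides $\eta(h_i)$. This gives the following.

\begin{cor}
Suppose that $\lambda\le\sigma$. The embedding exists for every $\eta\in P^+$ if $\mu\ge2\sigma$. It exists for $\mu\ge\sigma$ if every $\eta(h_i)$ is divisible by $\ell$.
\end{cor}

\begin{rem}
For a symmetric Cartan matrix every $\ell$ is admissible. Taking $\ell=1+\max_i\lambda(h_i)$ gives the first theorem of the introduction.

When $\lambda=\sigma$, the bound $\mu(h_i)\ge\ell-1$ in the second statement cannot be lowered at any $i$ with $\eta(h_i)>0$. Indeed, suppose that $\eta(h_i)>0$ and $\mu(h_i)<\lambda(h_i)$, and put $k=\mu(h_i)+1$. By the Clebsch--Gordan formula, $V(\lambda+\mu+\eta-k\alpha_i)$ occurs in $V(\lambda)\otimes V(\mu+\eta)$ and not in $V(\lambda+\eta)\otimes V(\mu)$.
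\end{rem}

\subsection{}\label{stein}
The proof of Theorem \ref{main} rests on the next proposition, which is proved in Section \ref{factor}.

\begin{prop}
For $\gamma\in P^+$, the maps
\begin{align*}
\phi=(1\otimes\pi)\,\bar\iota_{\sigma,\ell\gamma}&:\ \Delta(\sigma+\ell\gamma)\longrightarrow\Delta(\sigma)\otimes L(\ell\gamma),\\
\phi'=(\pi\otimes1)\,\bar\iota_{\ell\gamma,\sigma}&:\ \Delta(\sigma+\ell\gamma)\longrightarrow L(\ell\gamma)\otimes\Delta(\sigma)
\end{align*}
are bijective.
\end{prop}

\noindent\emph{Proof of Theorem \ref{main}.}
We first show that $r=r_{\sigma,\ell\gamma,\sigma}$ is bijective for every $\gamma\in P^+$. By Section \ref{dual}, $r$ restricts to a map of lattices, namely the composite
\begin{align*}
\nabla_\cO(\sigma)\otimes\Delta_\cO(\ell\gamma+\sigma)&\xrightarrow{\ 1\otimes\iota\ }\nabla_\cO(\sigma)\otimes\Delta_\cO(\ell\gamma)\otimes\Delta_\cO(\sigma)\\
&\ \ \subset\ \ \nabla_\cO(\sigma)\otimes\nabla_\cO(\ell\gamma)\otimes\Delta_\cO(\sigma)\xrightarrow{\ p\otimes1\ }\nabla_\cO(\sigma+\ell\gamma)\otimes\Delta_\cO(\sigma).
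\end{align*}
By \eqref{throughL}, the reduction of the inclusion in the middle is $1\otimes\pi^*\pi\otimes1$. Moreover, $\bar p_{\sigma,\ell\gamma}(1\otimes\pi^*)$ is the transpose $\phi^*$ of $\phi$. The reduction of $r$ is therefore
$$\nabla(\sigma)\otimes\Delta(\ell\gamma+\sigma)\xrightarrow{\ 1\otimes\phi'\ }\nabla(\sigma)\otimes L(\ell\gamma)\otimes\Delta(\sigma)\xrightarrow{\ \phi^*\otimes1\ }\nabla(\sigma+\ell\gamma)\otimes\Delta(\sigma).$$
Both arrows are bijective by Proposition \ref{stein}. Thus, on each weight space, $r$ is a map between free $\cO$--modules of the same finite rank whose determinant is a unit. Hence $r$ is bijective over $\mathbb C(v)$.

Now let $\lambda,\eta,\mu$ satisfy \eqref{hyp}, and put
$$\gamma=\sum_{i\in I}\left\lceil\frac{\eta(h_i)}{\ell}\right\rceil\omega_i,\qquad\eta'=\ell\gamma-\eta,\qquad\xi=\mu+\eta-\sigma-\ell\gamma.$$
The weights $\gamma$ and $\eta'$ are dominant by construction, and $\xi$ and $\sigma-\lambda$ are dominant by \eqref{hyp}. Also $\mu=\eta'+\sigma+\xi$. Starting from $r_{\sigma,\ell\gamma,\sigma}$, we apply the three parts of Lemma \ref{mono} in turn. Part (i) shows that $r_{\sigma,\eta+\eta',\sigma+\xi}$ is injective. Part (ii) then shows that $r_{\sigma,\eta,\mu}$ is injective, and part (iii) that $r_{\lambda,\eta,\mu}$ is injective. The statement about $\lie g$--modules follows from Section \ref{qtoc}.\hfill\qedsymbol

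\section{Proof of Proposition \ref{stein}}\label{factor}

Fix $\gamma\in P^+$ and write $L=L(\ell\gamma)$. For $\beta\in Q$ let $L[\beta]$ be the weight space of weight $\ell\gamma-\beta$; it is zero unless $\beta\in Q^+$. We show that the weights of $L$ are spaced $\ell$ apart. This forces $\phi$ and $\phi'$ to be surjective, and a comparison of characters then shows that they are bijective. The first two lemmas are the part of Lusztig's quantum Frobenius theory \cite[Chapter 35]{L} that we need. We prove them directly, because the treatment there places further conditions on $\ell$ and on the Cartan matrix.

\subsection{}\label{gap}
We begin with the weights of $L$.

\begin{lem}
If $\beta\notin\ell Q$, then $L[\beta]=0$. In particular, $E_i^{(k)}$ and $F_i^{(k)}$ act as zero on $L$ when $\ell\nmid k$.
\end{lem}

\begin{proof}
Let $\beta\in Q^+\setminus\ell Q$, and assume the claim for all elements of smaller height. The space $L[\beta]$ is spanned by vectors $x=F_i^{(b)}y$ with $b\ge1$ and $y\in L[\beta-b\alpha_i]$. By induction we may assume that $\beta-b\alpha_i\in\ell Q$, and then $\ell\nmid b$. By Lemma \ref{lattice} it is enough to show that $E_j^{(a)}x=0$ for all $j\in I$ and $a\ge1$.

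The vector $E_j^{(a)}x$ lies in $L[\beta-a\alpha_j]$, so by induction we may assume that $\beta-a\alpha_j\in\ell Q$. Then $b\alpha_i-a\alpha_j\in\ell Q$. As $\ell\nmid b$, this forces $j=i$ and $a\equiv b\pmod\ell$. The weight $\xi$ of $y$ lies in $\ell P$, so $a-b+\xi(h_i)$ is divisible by $\ell$.

Now expand $E_i^{(a)}F_i^{(b)}y$ by \eqref{comm}. The terms with $\ell\nmid t$ vanish by Lemma \ref{gauss}. If $\ell\mid t$, then $\ell\nmid a-t$. In that case $E_i^{(a-t)}y$ lies in $L[\beta-b\alpha_i-(a-t)\alpha_i]$, which is zero by induction. Thus $E_i^{(a)}x=0$.
\end{proof}

\subsection{}\label{lower}
Next we bound the character of $L$ from below.

\begin{lem}
For every $\xi\in P$ we have $\dim L_{\ell\xi}\ge\dim V(\gamma)_\xi$.
\end{lem}

\begin{proof}
By Lemma \ref{gap}, $L$ is the sum of its weight spaces $L_{\ell\xi}$. Let $h\in\lie h$ act on $L_{\ell\xi}$ by the scalar $\xi(h)$, and put $e_i=E_i^{(\ell)}$ and $f_i=F_i^{(\ell)}$. Then
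$$[h,e_i]=\alpha_i(h)e_i,\qquad[h,f_i]=-\alpha_i(h)f_i,\qquad[e_i,f_j]=0\quad(i\ne j).$$
For $y\in L_{\ell\xi}$, equation \eqref{comm} and Lemma \ref{gauss} give
$$e_if_iy=f_ie_iy+\qbinom{\ell\xi(h_i)}{\ell}_{\zeta_i}y=f_ie_iy+\xi(h_i)y,$$
so $[e_i,f_i]=h_i$. Hence $L$ is a module for the Lie algebra $\tilde{\lie g}$ of \cite[\S1.2]{Kac}, which is generated by $\lie h$, $e_i$ and $f_i$ subject to these relations and $[\lie h,\lie h]=0$.

The vector $x_{\ell\gamma}$ generates a highest weight $\tilde{\lie g}$--submodule $M\subset L$ of highest weight $\gamma$. The Verma module of $\tilde{\lie g}$ of highest weight $\gamma$ has a unique irreducible quotient. This quotient is $V(\gamma)$, since $\lie g$ is a quotient of $\tilde{\lie g}$. So $V(\gamma)$ is a quotient of $M$, and the inequality follows.
\end{proof}

\subsection{}\label{surj}
We turn to the surjectivity.

\begin{lem}
The maps $\phi$ and $\phi'$ are surjective.
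\end{lem}

\begin{proof}
The image $N$ of $\phi$ contains $x_\sigma\otimes x_{\ell\gamma}$ and is stable under all the $F_i^{(k)}$.

We first show that $x_\sigma\otimes L\subset N$. Let $y\in L$ be a weight vector and let $k$ be a positive multiple of $\ell$. By \eqref{coprod}, $F_i^{(k)}(x_\sigma\otimes y)$ is a sum of non-zero multiples of the vectors $F_i^{(a)}x_\sigma\otimes F_i^{(b)}y$ with $a+b=k$. If $\ell\nmid b$, such a vector is zero by Lemma \ref{gap}. If $\ell\mid b$ and $a>0$, then $a\ge\ell>\sigma(h_i)$, so $F_i^{(a)}x_\sigma=0$. Only the term with $a=0$ remains. Therefore $x_\sigma\otimes y\in N$ implies $x_\sigma\otimes F_i^{(k)}y\in N$. By Lemma \ref{gap}, $L$ is generated from $x_{\ell\gamma}$ by the operators $F_i^{(k)}$ with $\ell\mid k$. Hence $x_\sigma\otimes L\subset N$.

We now prove that $x\otimes L\subset N$ for every $x\in\Delta(\sigma)$ of weight $\sigma-\beta$, by induction on the height of $\beta$. We may assume that $x=F_i^{(k)}x'$ with $k\ge1$ and $x'$ a weight vector. For a weight vector $y\in L$, the vector $F_i^{(k)}(x'\otimes y)$ lies in $N$ by induction. By \eqref{coprod} it is a non-zero multiple of $x\otimes y$ plus multiples of the vectors $F_i^{(a)}x'\otimes F_i^{(k-a)}y$ with $a<k$. The latter lie in $N$ by induction, so $x\otimes y\in N$.

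We used only that the coefficients in \eqref{coprod} are non-zero. The same argument, with the two tensor factors interchanged, therefore applies to $\phi'$.
\end{proof}

\subsection{Proof of Proposition \ref{stein}}
The targets of $\phi$ and $\phi'$ both have character $\ch V(\sigma)\cdot\ch L$. By Lemmas \ref{lower} and \ref{char} we have, coefficient by coefficient,
$$\ch V(\sigma)\cdot\ch L\ \ge\ \ch V(\sigma)\cdot\psi(\ch V(\gamma))=\ch V(\sigma+\ell\gamma)=\ch\Delta(\sigma+\ell\gamma).$$
The maps $\phi$ and $\phi'$ preserve weights and are surjective by Lemma \ref{surj}. Since all weight spaces are finite--dimensional, both maps are bijective.\hfill\qedsymbol

\section{Application to Schur positivity}\label{schur}

\subsection{}
We now translate Theorem \ref{main} into the language of the conjecture. Case (i) below contains the second theorem of the introduction.

\begin{thm}\label{cfs}
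Let $\lie g$ be a symmetrizable Kac--Moody algebra, let $\ell$ be admissible, and let $(\lambda,\mu)\preceq(\lambda',\mu')$. Then $V(\lambda)\otimes V(\mu)$ embeds in $V(\lambda')\otimes V(\mu')$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda(h_i)=\ell-1$ and $\mu(h_i)\equiv-1\pmod\ell$ for all $i$;
\item[(ii)] $\lambda\le\sigma$ and $\mu'\ge2\sigma$;
\item[(iii)] $\lambda\le\sigma\le\mu'$, and $\lambda'(h_i)\equiv\lambda(h_i)\pmod\ell$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\eta=\lambda'-\lambda=\mu-\mu'$. In each case we check that $\eta$ is dominant and that Theorem \ref{main} applies to the triple $(\lambda,\eta,\mu')$.

(i) Here $\min\{\lambda(h_i),\mu(h_i)\}=\ell-1$, so $\lambda'(h_i)\ge\ell-1$ and $\mu'(h_i)\ge\ell-1$. Thus $0\le\eta(h_i)\le\mu(h_i)-(\ell-1)$. The upper bound is a multiple of $\ell$, and hence
$$\ell\lceil\eta(h_i)/\ell\rceil\le\mu(h_i)-(\ell-1)=\mu'(h_i)+\eta(h_i)-(\ell-1).$$
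This is \eqref{hyp}.

(ii) We have $\lambda(h_i)+\mu(h_i)\ge\mu'(h_i)\ge2(\ell-1)\ge2\lambda(h_i)$. So $\lambda(h_i)=\min\{\lambda(h_i),\mu(h_i)\}\le\lambda'(h_i)$, and $\eta$ is dominant. Corollary \ref{mainsub} applies.

(iii) Since $0\le\lambda(h_i)<\ell$ and $\lambda'(h_i)\ge0$, the congruence shows that $\eta(h_i)$ is a non-negative multiple of $\ell$. Corollary \ref{mainsub} applies again.
\end{proof}

For example, let the Cartan matrix be symmetric and take $\ell=2$. Case (i) gives
$$V(\rho)\otimes V(\rho+2\gamma)\hookrightarrow V(\rho+\eta)\otimes V(\rho+2\gamma-\eta)\qquad\text{for all }0\le\eta\le2\gamma.$$
The choice $\eta=\gamma$ is Okounkov's log-concavity inequality for the weights $\rho$ and $\rho+2\gamma$.

\subsection{}
Our second application concerns the problem of \cite[Section 1.3]{BJ}.

\begin{thm}\label{rho}
Let $m,n$ be non-negative integers. Suppose either that the Cartan matrix is symmetric and $m\ge2n+1$, or that $\lie g$ is of finite or affine type, indecomposable, and $m\ge2n+3$. Then
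$$V(n\rho)\otimes V(m\rho)\hookrightarrow V((n+k)\rho)\otimes V((m-k)\rho),\qquad0\le k\le m-n.$$
\end{thm}

\begin{proof}
In the first case put $\ell=n+1$. In the second case all the $d_i$ are powers of a single prime, so we can choose an admissible $\ell\in\{n+1,n+2\}$. In both cases
$$\ell-2\le n\le\ell-1,\qquad m\ge2\ell-1.$$
Replacing $k$ by $m-n-k$ only interchanges the two factors on the right, so we may assume that $2k\le m-n$. By Theorem \ref{main} it is enough to show that $m\ge\ell-1+\ell\lceil k/\ell\rceil$. If $k\le\ell$, this follows from $m\ge2\ell-1$. If $k>\ell$, then
$$m\ge2k+n\ge k+(\ell+1)+(\ell-2)>(\ell-1)+(k+\ell-1)\ge\ell-1+\ell\lceil k/\ell\rceil.\qedhere$$
\end{proof}

\begin{rem}
We close by indicating what is missing. Let $\lambda,\xi\in P^+$. Every pair above $(\lambda,\lambda+\xi)$ has the form $(\lambda+\eta,\lambda+\xi-\eta)$ with $0\le\eta\le\xi$. By Lemma \ref{mono}(ii), the conjecture holds for all these pairs as soon as the single map
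$$r_{\lambda,\xi,\lambda}:\bV(\lambda)\otimes\bV(\lambda+\xi)\to\bV(\lambda+\xi)\otimes\bV(\lambda)$$
is injective. Its source and target are isomorphic modules, so this amounts to the non-vanishing of one determinant on each weight space. We have proved the non-vanishing when $\lambda=(\ell-1)\rho$ and $\xi\in\ell P^+$ with $\ell$ admissible. We do not know whether it holds for all $\lambda$ and $\xi$. If it does, the conjecture follows for every pair of weights with dominant difference.
\end{rem}

\end{document}
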